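\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\square$\par\vspace{0.3cm}}

\title{\bf Edge-disjoint trees with prescribed degrees\\ and no common leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any $k$ degree sequences of trees on a common vertex set, with no vertex having degree $1$ in two of them, can be realised by $k$ edge-disjoint trees. This settles a conjecture of Gollakota, Hardt and Mikl\'os. For sufficiently large $k$ we show that the trees can be chosen to be caterpillars, as conjectured by Mikl\'os and Song.
\end{abstract}

The problem of realising several degree sequences at once by edge-disjoint graphs has been studied since the 1970s, and trees were among the first graphs considered. In 1974, Kundu \cite{Kun2} showed that two degree sequences of trees can be realised by edge-disjoint trees if and only if their sum is graphic. A year later he showed that a graphic sum also suffices for three trees, provided each term of the sum is at least $5$ \cite{Kun3}. Both results apply when no vertex is required to be a leaf of two of the trees. Gollakota, Hardt and Mikl\'os \cite{GolHarMik} conjectured that this condition suffices for any number of trees. In this paper we prove their conjecture.

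Let $V$ be a set of $n\geq 2$ vertices. A {\em tree sequence} on $V$ is a function $d$ from $V$ to the positive integers whose values sum to $2(n-1)$, and $v$ is a {\em leaf} of $d$ if $d(v)=1$. Tree sequences $d_1,\ldots,d_k$ on $V$ are {\em leaf-disjoint} if no vertex is a leaf of two of them. A {\em disjoint realisation} of $d_1,\ldots,d_k$ is a list $T_1,\ldots,T_k$ of pairwise edge-disjoint trees on $V$ in which each vertex $v$ has degree $d_i(v)$ in $T_i$. Our main result is that leaf-disjoint tree sequences always have a disjoint realisation (see Theorem \ref{main}). A {\em caterpillar} is a tree whose non-leaves all lie on one path. Mikl\'os and Song \cite{MikSon} made the stronger conjecture that the trees can always be taken to be caterpillars. We prove this for all sufficiently large $k$ (see Theorem \ref{caterpillars}), but we do not settle it for every $k$.

As an example, the following sequences on $\{1,\ldots,8\}$ are leaf-disjoint, and the edges of a disjoint realisation are listed beside them.
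$$
\begin{array}{ll}
d_1=(1,1,1,3,2,2,2,2)\qquad & T_1:\ 15,\ 26,\ 38,\ 45,\ 46,\ 47,\ 78\\
d_2=(3,2,2,1,1,1,2,2) & T_2:\ 12,\ 13,\ 18,\ 27,\ 35,\ 48,\ 67\\
d_3=(2,2,2,2,2,2,1,1) & T_3:\ 14,\ 17,\ 23,\ 24,\ 36,\ 56,\ 58
\end{array}
$$
When $n=2k$, leaf-disjoint tree sequences are degree sequences of paths, and we recover Walecki's theorem that $K_{2k}$ decomposes into Hamilton paths (see \cite{Als}). This case also shows that a single common leaf can make a disjoint realisation impossible. If two of the $k$ paths are to share an end, then some vertex is an end of none of them, and it would need $2k>n-1$ neighbours.

All graphs in this paper are simple, and $K_V$ is the complete graph on $V$. We write $e(G)$ and $c(G)$ for the numbers of edges and components of $G$, and $G[S]$ for the subgraph induced by $S$. A {\em factorisation} of $K_V$ is a list of spanning subgraphs, possibly edgeless, such that each edge of $K_V$ is in exactly one of them. A graph is {\em almost regular on $S$} if the degrees of any two vertices of $S$ differ by at most $1$. For a function $f$ on $V$ and $S\subseteq V$ we put $f(S)=\sum_{v\in S}f(v)$.

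Whenever leaf-disjoint tree sequences $d_1,\ldots,d_k$ on $V$ are given, we let $n=|V|$, we let $L_i$ be the set of leaves of $d_i$, and we define
$$D(v)=\sum_{i=1}^k d_i(v)\qquad\text{and}\qquad x(v)=\sum_{i=1}^k\max\{d_i(v)-2,0\}.$$
We call $x(V)$ the {\em excess} of the sequences. A vertex $v$ is {\em light} if $x(v)=0$ and {\em heavy} otherwise, so there are at most $x(V)$ heavy vertices. Since $\sum_{v\in V}(d_i(v)-2)=-2$, we have
\begin{equation}\label{leaves}
|L_i|=2+\sum_{v\in V}\max\{d_i(v)-2,0\},
\end{equation}
and summing over $i$ gives
\begin{equation}\label{excess}
2k+x(V)=|L_1|+\cdots+|L_k|\leq n.
\end{equation}

The plan of the proof is as follows. We use the method by which Bryant, Hang and Herke \cite{BryHanHer} decomposed complete multipartite graphs into Hamilton paths. One first treats a set of interchangeable vertices as a single vertex, then shares out the edges at these vertices evenly, and finally joins components by exchanging edges between two such vertices. Our light vertices are not obviously interchangeable, because they are leaves of different trees. However, if the edges belonging to no tree are shared out evenly as well, then no light vertex becomes a leaf of two trees, and the light vertices can be given their proper names at the end. This leads to Lemma \ref{extension}, which completes suitable forests on the remaining vertices to a disjoint realisation.

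When the excess is small we construct these forests directly (see Lemmas \ref{smalltrees} and \ref{smallcaterpillars}). When it is large we delete a light leaf, apply induction, and restore the deleted vertex by subdividing the edges of a matching (see Lemma \ref{reduction}). For trees, the first argument covers excess at most $2k-2$ and the second covers excess at least $2k-1$.

We now describe the earlier work in more detail. The conjecture was proved in \cite{GolHarMik} for $k=4$, for $k=5$ with the aid of a computer, and for all $k$ when at least $2k-4$ vertices are leaves of none of the sequences. Deleting a vertex and restoring it along a matching is the method of that paper, and Lemmas \ref{reduction} and \ref{greedy} are versions of its arguments. Mikl\'os and Song \cite{MikSon} proved their conjecture when $k\leq 4$ and when $n\geq\max\{22k-11,396\}$. Together with Theorem \ref{caterpillars}, this leaves the caterpillar conjecture open for only finitely many pairs $(k,n)$.

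For general degree sequences no simple answer is to be expected. D\"urr, Gui\~nez and Matamala \cite{DurGuiMat} showed that deciding whether edge-disjoint realisations exist is NP-hard already for two sequences in the bipartite setting of discrete tomography. The best-known positive result is Kundu's $k$-factor theorem \cite{Kun1}, in which one of two sequences is almost constant.

Lemma \ref{extension} is related to Hilton's theorem on extending an edge colouring of a complete graph to a Hamilton decomposition \cite{Hil}, and to the method of amalgamations \cite{AndRod}. As in \cite{BryHanHer}, we work instead with the following result, which we state only for complete graphs (see also \cite{BryMae}). A colour class is regarded as a spanning subgraph.

\begin{lemma}\label{almostregular}{\rm (\cite{Bry})}
For every edge colouring of $K_V$ and every $S\subseteq V$, there is a second edge colouring of $K_V$ such that
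\begin{itemize}
\item[$(a)$] each colour is used on the same number of edges in both colourings;
\item[$(b)$] each vertex outside $S$ has the same degree in each colour in both colourings;
\item[$(c)$] the two colourings agree on the edges with no end in $S$; and
\item[$(d)$] each colour class of the second colouring is almost regular on $S$.
\end{itemize}
\end{lemma}

The next lemma is a variant of Lemma 3 of \cite{BryHanHer} in which a hypothesis is placed on only one of the factors. The device of giving a path or cycle its own colour is taken from there.

\begin{lemma}\label{connecting}
Let $G_0,\ldots,G_k$ be a factorisation of $K_V$. Suppose that $\alpha$ lies on a cycle of $G_j$ and that $\beta$ is in a different component of $G_j$. Then there is a factorisation $G'_0,\ldots,G'_k$ of $K_V$ such that for $i=0,\ldots,k$,
\begin{itemize}
\item[$(1)$] $e(G'_i)=e(G_i)$;
\item[$(2)$] each vertex other than $\alpha$ and $\beta$ has the same degree in $G'_i$ as in $G_i$;
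\item[$(3)$] $G'_i-\{\alpha,\beta\}=G_i-\{\alpha,\beta\}$;
\item[$(4)$] $G'_i$ is almost regular on $\{\alpha,\beta\}$; and
\item[$(5)$] $c(G'_i)\leq c(G_i)$, with strict inequality when $i=j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ consist of $j$ and all those $i$ for which $\alpha$ and $\beta$ are in the same component of $G_i$. Let $R_j$ be a cycle of $G_j$ through $\alpha$, and for $i\in I\setminus\{j\}$ let $R_i$ be a path from $\alpha$ to $\beta$ in $G_i$. Give colour $i^*$ to the edges of $R_i$ for $i\in I$, and give colour $i$ to all other edges of $G_i$ for $i=0,\ldots,k$. Apply Lemma \ref{almostregular} with $S=\{\alpha,\beta\}$, and let $G'_i$ consist of the edges that now have colour $i$ or $i^*$. Then (1), (2) and (3) hold by (a), (b) and (c).

Let $i\in I$. Before recolouring, the degrees of $\alpha$ and $\beta$ in colour $i^*$ sum to $2$ and all other degrees in colour $i^*$ are even. By (a) and (b) this is still so after recolouring, and then by (d) both $\alpha$ and $\beta$ have degree $1$ in colour $i^*$. Since every colour class $i$ is almost regular on $\{\alpha,\beta\}$, we obtain (4). Moreover, for $i\in I$ the only vertices of odd degree in colour $i^*$ are $\alpha$ and $\beta$, so they are in the same component of $G'_i$.

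By (2) and (3), every other vertex has as many neighbours in $\{\alpha,\beta\}$ in $G'_i$ as in $G_i$. Hence identifying $\alpha$ with $\beta$ leaves the same number of components in $G'_i$ as in $G_i$. This identification reduces the number of components by $1$ if $\alpha$ and $\beta$ are in different components, and otherwise does not change it. So (5) follows from the previous paragraph.
\end{proof}

\begin{lemma}\label{extension}
Let $d_1,\ldots,d_k$ be leaf-disjoint tree sequences on $V$, let $W$ be a non-empty set of light vertices, let $w=|W|$ and let $H=V\setminus W$. Let $F_1,\ldots,F_k$ be edge-disjoint forests with vertex set $H$ such that $\deg_{F_i}(v)\leq d_i(v)$ for all $i$ and all $v\in H$, and put
$$m_i=n-1-d_i(H)+e(F_i).$$
Suppose that
\begin{itemize}
\item[$(i)$] for each $i$, every component of $F_i$ has a vertex $v$ with $\deg_{F_i}(v)<d_i(v)$;
\item[$(ii)$] $\sum_{i=1}^k(d_i(v)-\deg_{F_i}(v))\leq w$ for each $v\in H$; and
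\item[$(iii)$] $m_1,\ldots,m_k$ are non-negative and have sum at most $\binom w2$.
\end{itemize}
Then $d_1,\ldots,d_k$ have a disjoint realisation $T_1,\ldots,T_k$ with $T_i[H]=F_i$ for each $i$.
\end{lemma}

\begin{proof}
For $i=1,\ldots,k$, give colour $i$ to the edges of $F_i$, to $d_i(v)-\deg_{F_i}(v)$ of the edges from $v$ to $W$ for each $v\in H$, and to $m_i$ of the edges inside $W$. By (ii) and (iii) this can be done without colouring any edge twice. Give colour $0$ to the remaining edges of $K_V$. For $i\geq 1$, the number of edges of colour $i$ is $d_i(H)-e(F_i)+m_i=n-1$. Applying Lemma \ref{almostregular} with $S=W$, we obtain a factorisation $G_0,\ldots,G_k$ of $K_V$ such that
\begin{itemize}
\item[(A)] for $i=1,\ldots,k$ we have $e(G_i)=n-1$, $G_i[H]=F_i$, and $\deg_{G_i}(v)=d_i(v)$ for all $v\in H$; and
\item[(B)] each of $G_0,\ldots,G_k$ is almost regular on $W$.
\end{itemize}
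Among all factorisations satisfying (A) and (B), choose one for which $c(G_1)+\cdots+c(G_k)$ is least.

Suppose that $G_j$ is disconnected for some $j\geq 1$. Since $G_j$ has $n-1$ edges it contains a cycle, and since $F_j$ is a forest this cycle contains a vertex $\alpha\in W$. By (i) and (A), every component of $G_j$ meets $W$, so there is a vertex $\beta\in W$ in a different component from $\alpha$. Apply Lemma \ref{connecting}. The new factorisation satisfies (A) by (1)--(3). In each factor, the degrees of $\alpha$ and $\beta$ have the same sum as before and again differ by at most $1$, so they are either unchanged or interchanged. Thus (B) also holds, and (5) contradicts our choice. Hence $G_1,\ldots,G_k$ are trees.

Let $a_i=|L_i\cap W|$. Since the sequences are leaf-disjoint, $a_1+\cdots+a_k\leq w$. For $i\geq 1$, the degrees in $G_i$ of the vertices of $W$ sum to
$$2(n-1)-d_i(H)=d_i(W)=2w-a_i,$$
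because these vertices are light. By (B), exactly $a_i$ of them have degree $1$ in $G_i$ and the others have degree $2$.

For $v\in W$, let $\lambda(v)$ be the number of the trees $G_1,\ldots,G_k$ in which $v$ is a leaf. Then $\deg_{G_0}(v)=n-1-2k+\lambda(v)$. Since $G_0$ is almost regular on $W$, any two values of $\lambda$ differ by at most $1$. As $\lambda(W)=a_1+\cdots+a_k\leq w$, it follows that $\lambda(v)\leq 1$ for all $v\in W$. So the sets of leaves of $G_1,\ldots,G_k$ in $W$ are pairwise disjoint and have sizes $a_1,\ldots,a_k$. Some permutation of $W$ therefore maps them to $L_1\cap W,\ldots,L_k\cap W$ respectively. Applying this permutation to $G_1,\ldots,G_k$ gives the required trees.
\end{proof}

The following two lemmas are elementary. The first will be used to check the conditions of Lemma \ref{extension}, and the second provides the inductive step.

\begin{lemma}\label{degrees}
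If $d_1,\ldots,d_k$ are leaf-disjoint tree sequences on $V$, then for each $v\in V$,
$$2k-1\leq D(v)\leq n-1-x(V\setminus\{v\}).$$
\end{lemma}

\begin{proof}
Let $\varepsilon=1$ if $v$ is a leaf of one of the sequences, and let $\varepsilon=0$ otherwise. Then $D(v)=2k+x(v)-\varepsilon$, which gives the lower bound. By (\ref{excess}), exactly $2k+x(V)$ vertices are leaves, so $n\geq 2k+x(V)+1-\varepsilon$. This gives the upper bound.
\end{proof}

\begin{lemma}\label{reduction}
Let $d_1,\ldots,d_k$ be leaf-disjoint tree sequences on $V$ with $x(V)>0$. Then there are an index $i$, a light vertex $y\in L_i$ and a vertex $p$ with $d_i(p)\geq 3$. Let $d'_1,\ldots,d'_k$ be obtained by deleting $y$ from each sequence and reducing $d_i(p)$ by $1$.
\begin{itemize}
\item[$(1)$] The sequences $d'_1,\ldots,d'_k$ are leaf-disjoint tree sequences on $V\setminus\{y\}$ with excess $x(V)-1$, and $d'_j$ has leaf set $L_j\setminus\{y\}$ for each $j$.
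\item[$(2)$] Suppose that $T'_1,\ldots,T'_k$ is a disjoint realisation of $d'_1,\ldots,d'_k$, and that $e_j\in E(T'_j)$, for $j\neq i$, are pairwise vertex-disjoint edges not containing $p$. Then adding the edge $yp$ to $T'_i$, and subdividing each $e_j$ with $y$, gives a disjoint realisation of $d_1,\ldots,d_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the set of indices $i$ such that $d_i$ takes a value at least $3$. Then $J\neq\emptyset$, and by (\ref{leaves}) we have $\sum_{i\in J}|L_i|=x(V)+2|J|$. This exceeds the number of heavy vertices, so $i$, $y$ and $p$ exist. Since $y$ is light and is a leaf of $d_i$ only, we have $d_j(y)=2$ for all $j\neq i$. Thus the sum of each sequence is reduced by $2$, and as $d'_i(p)\geq 2$ we obtain (1). In (2), the new graphs are trees with the required degrees. They are edge-disjoint because the new edges join $y$ to $2k-1$ distinct vertices.
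\end{proof}

We can now deal with sequences of small excess, first for trees and then for caterpillars.

\begin{lemma}\label{smalltrees}
Leaf-disjoint tree sequences $d_1,\ldots,d_k$ on $V$ with $x(V)\leq 2k-2$ have a disjoint realisation.
\end{lemma}

\begin{proof}
Let $H$ be the set of heavy vertices, let $W=V\setminus H$, and put $h=|H|$, $w=|W|$ and $a_i=|L_i\cap W|$. We have $h\leq x(V)\leq 2k-2$, and (\ref{excess}) gives $w\geq 2k$. Hence $\delta=w+1-h$ is positive. By (\ref{leaves}) we also have $|L_i|\leq 2+x(V)\leq w$ for each $i$.

Let $I=\{i:a_i>\delta\}$. We claim that there are pairwise disjoint sets $U_i\subseteq H\setminus L_i$, for $i\in I$, with $|U_i|=a_i-\delta+1$. By Hall's theorem, it suffices to show for each non-empty $J\subseteq I$ that
$$\Big|\bigcup_{i\in J}(H\setminus L_i)\Big|\geq\sum_{i\in J}(a_i-\delta+1).$$
If $J=\{i\}$, then the left side is $h-|L_i|+a_i\geq h-w+a_i=a_i-\delta+1$. If $|J|\geq 2$, then the left side is $h$ because the sets $L_i$ are pairwise disjoint, and the right side is at most $w-|J|(\delta-1)\leq w-(\delta-1)=h$. This proves the claim.

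For $i\in I$, let $F_i$ consist of a path with vertex set $U_i$ together with the other vertices of $H$ as isolated vertices. For $i\notin I$, let $F_i$ be the edgeless graph on $H$. These forests are edge-disjoint, and $e(F_i)=\max\{a_i-\delta,0\}$. We check the conditions of Lemma \ref{extension}.

Since $d_i(v)\geq 2$ for $v\in U_i$, we have $\deg_{F_i}(v)\leq d_i(v)$ for all $v\in H$. The inequality is strict at isolated vertices and at the ends of the path, so (i) holds. For $v\in H$ we have $x(V\setminus\{v\})\geq h-1$, so Lemma \ref{degrees} gives $D(v)\leq n-h=w$. Thus (ii) holds. Finally,
$$n-1-d_i(H)=d_i(W)-(n-1)=2w-a_i-(w+h-1)=\delta-a_i,$$
and so $m_i=\max\{\delta-a_i,0\}$. Since $a_i\geq|L_i|-h\geq 2-h$, we have $0\leq m_i\leq w-1$. Hence $m_1+\cdots+m_k\leq k(w-1)\leq\binom w2$, and (iii) holds. The result follows from Lemma \ref{extension}.
\end{proof}

\begin{lemma}\label{smallcaterpillars}
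Leaf-disjoint tree sequences $d_1,\ldots,d_k$ on $V$ with $x(V)\leq k/4$ have a disjoint realisation by caterpillars.
\end{lemma}

\begin{proof}
Apply the deletion in Lemma \ref{reduction} repeatedly until the excess is $0$. Let $Y_i$ be the set of vertices that are deleted as leaves of the $i$th sequence, and let $Y=Y_1\cup\cdots\cup Y_k$. For $y\in Y$, let $p(y)$ be the vertex whose degree is reduced when $y$ is deleted. Then $|Y|=x(V)$, the set $Y_i$ consists of all but two vertices of $L_i$, and each vertex $v$ equals $p(y)$ for exactly $\max\{d_i(v)-2,0\}$ vertices $y\in Y_i$. The edges $yp(y)$ are distinct, because $p(y)$ is still present after $y$ has been deleted.

Let $H$ be the union of $Y$ and the set of heavy vertices, let $W=V\setminus H$, and put $h=|H|$ and $w=|W|$. Then
\begin{equation}\label{smallH}
2h\leq 4x(V)\leq k\leq n-1.
\end{equation}
Colour the edges of $K_H$ other than the edges $yp(y)$, one at a time, with colours $1,\ldots,k$ so that adjacent edges receive different colours and no edge of colour $i$ meets $L_i$. This is possible because at each step at most $2(h-2)+2<k$ colours are forbidden. Let $F_i$ be the graph on $H$ formed by the matching of colour $i$ and the edges $yp(y)$ with $y\in Y_i$. Then $F_1,\ldots,F_k$ are forests, and they form a factorisation of $K_H$. Again we check the conditions of Lemma \ref{extension}.

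A vertex $v\in H\setminus L_i$ has degree at most $(d_i(v)-2)+1$ in $F_i$. Each vertex of $Y_i$ has degree $1$ in $F_i$ and is adjacent to a vertex of $H\setminus L_i$, and any other vertex of $H\cap L_i$ is isolated in $F_i$. So the degree bounds and (i) hold. For $v\in H$, the sum in (ii) is $D(v)-(h-1)$, which is at most $w$ by Lemma \ref{degrees}.

Since $W$ contains at most two vertices of $L_i$, it follows from (\ref{smallH}) that
$$m_i\geq d_i(W)-(n-1)\geq 2w-2-(n-1)=n-1-2h\geq 0.$$
Also $m_1+\cdots+m_k=k(n-1)-D(H)+\binom h2$ and $\binom w2=\binom n2-h(n-1)+\binom h2$. Using $D(v)\geq 2k-1$, we obtain
\begin{align*}
\binom w2-\sum_{i=1}^k m_i&=\frac{(n-1)(n-2k)}2-\sum_{v\in H}(n-1-D(v))\\
&\geq(n-2k)\Big(\frac{n-1}2-h\Big),
\end{align*}
which is non-negative by (\ref{excess}) and (\ref{smallH}). Thus (iii) holds.

Let $T_1,\ldots,T_k$ be the disjoint realisation given by Lemma \ref{extension}. Since $T_i$ contains $F_i$, deleting the leaves in $Y_i$ from $T_i$ leaves a tree of maximum degree at most $2$. This is a path containing every non-leaf of $T_i$, so $T_i$ is a caterpillar.
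\end{proof}

It remains to find the matchings required in Lemma \ref{reduction}. For trees a greedy choice is enough.

\begin{lemma}\label{greedy}
Let $T_1,\ldots,T_k$ be trees on a common set of $m\geq 4k-2$ vertices, no two of which share a leaf, and let $p$ be a vertex. Then there are pairwise vertex-disjoint edges $e_j\in E(T_j)$, for $j=1,\ldots,k-1$, none of which contains $p$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the number of leaves of $T_j$, and relabel the first $k-1$ trees so that $\ell_1\geq\cdots\geq\ell_{k-1}$. Suppose that $1\leq j\leq k-1$ and that $e_1,\ldots,e_{j-1}$ have been chosen. Let $C$ consist of $p$ and the ends of these edges, so that $|C|=2j-1$. Suppose for a contradiction that every edge of $T_j$ meets $C$. Then by (\ref{leaves}),
$$m-1\leq\sum_{v\in C}\deg_{T_j}(v)\leq 2|C|+\ell_j-2,$$
and so $\ell_j\geq m-4j+3$. Counting the leaves of all $k$ trees gives
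$$m\geq j(m-4j+3)+2(k-j),$$
which is equivalent to $(j-1)m+2k\leq 4j^2-j$. However, $k\geq j+1$ and $m\geq 4j+2$, so $(j-1)m+2k\geq(j-1)(4j+2)+2j+2=4j^2$. This contradiction shows that $e_j$ can be chosen.
\end{proof}

For caterpillars we use a theorem of Gao, Ramadurai, Wanless and Wormald \cite{GaoRamWanWor}. They proved, for fixed $c>9/10$ and sufficiently large $s$, that from any list of at most $s-s^c$ edge-disjoint matchings of size $s$ in a simple graph one can choose one edge of each so that the chosen edges form a matching. We need only the following consequence.

\begin{lemma}\label{rainbow}{\rm (\cite{GaoRamWanWor})}
There is an integer $k_1$ such that the following holds for all $k\geq k_1$. If $M_1,\ldots,M_r$ are pairwise edge-disjoint matchings in a simple graph, where $r\leq k$ and each $M_j$ has at least $21k/20$ edges, then there are pairwise vertex-disjoint edges $e_j\in M_j$ for $j=1,\ldots,r$.
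\end{lemma}

\begin{theorem}\label{main}
For every $k\geq 1$, any $k$ leaf-disjoint tree sequences on a common vertex set have a disjoint realisation.
\end{theorem}

\begin{proof}
We fix $k$ and use induction on the excess. Let $d_1,\ldots,d_k$ be leaf-disjoint tree sequences on $V$. If $x(V)\leq 2k-2$, then we apply Lemma \ref{smalltrees}. Otherwise $n\geq 4k-1$ by (\ref{excess}). Let $i$, $y$, $p$ and $d'_1,\ldots,d'_k$ be given by Lemma \ref{reduction}, and relabel the sequences so that $i=k$. By induction, $d'_1,\ldots,d'_k$ have a disjoint realisation $T'_1,\ldots,T'_k$. These trees have $n-1\geq 4k-2$ vertices and no two of them share a leaf. Hence Lemma \ref{greedy} provides the edges $e_1,\ldots,e_{k-1}$ needed in Lemma \ref{reduction}(2), and we obtain a disjoint realisation of $d_1,\ldots,d_k$.
\end{proof}

\begin{theorem}\label{caterpillars}
There is an integer $k_0$ such that for every $k\geq k_0$, any $k$ leaf-disjoint tree sequences on a common vertex set have a disjoint realisation by caterpillars.
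\end{theorem}

\begin{proof}
Let $k_0=\max\{k_1,320\}$, where $k_1$ is given by Lemma \ref{rainbow}. We fix $k\geq k_0$ and again use induction on the excess. By Lemma \ref{smallcaterpillars} we may assume that $x(V)>k/4$. Let $i$, $y$, $p$ and $d'_1,\ldots,d'_k$ be given by Lemma \ref{reduction}, with $i=k$. The new sequences have excess $x'=x(V)-1>k/4-1$, and by induction they have a disjoint realisation by caterpillars $T'_1,\ldots,T'_k$.

Let $P_j$ be a path in $T'_j$ that contains every non-leaf and has a leaf at each end, and let $x_j$ be the number of leaves of $T'_j$ that are not on $P_j$. By (\ref{excess}), we have $x_1+\cdots+x_k=x'$ and $P_j$ has $n-1-x_j\geq 2k+x'-x_j$ vertices. Relabel the first $k-1$ sequences so that $x_1$ is the largest of $x_1,\ldots,x_{k-1}$. The path $P_1$ has at least $2k\geq 4$ vertices, so it has an edge $e_1$ not containing $p$.

For $2\leq j\leq k-1$ we have $x_j\leq x'/2$. So $P_j$ has at least $2k+k/8-1$ vertices, and it contains a matching with at least $k+k/16-1$ edges. At most three of these edges contain $p$ or an end of $e_1$. The others form a matching $M_j$ with at least $k+k/16-4\geq 21k/20$ edges. The matchings $M_2,\ldots,M_{k-1}$ are edge-disjoint, so Lemma \ref{rainbow} gives pairwise vertex-disjoint edges $e_j\in M_j$.

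Now apply Lemma \ref{reduction}(2) with $e_1,\ldots,e_{k-1}$. For $j<k$, subdividing an edge of $P_j$ turns $T'_j$ into a caterpillar. Since $p$ is not a leaf of $T'_k$, adding the edge $yp$ to $T'_k$ also gives a caterpillar. Thus $d_1,\ldots,d_k$ have a disjoint realisation by caterpillars.
\end{proof}

\end{document}
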